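\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Dense subsets, topological groups and p-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that a nondiscrete topological group which cannot be
split into infinitely many dense subsets has a countable open subgroup
of exponent $2$. This settles a problem of Comfort and van Mill, for
which the abelian and the countable cases were known. It follows that
every such group gives rise to a p-point. Hence the existence of a
nondiscrete irresolvable group, and that of a nondiscrete submaximal
group, is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Following Hewitt \cite{H}, a space is called {\it resolvable} if it has
two disjoint dense subsets, and {\it irresolvable} otherwise. It is
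{\it $\omega$-resolvable} if it has infinitely many pairwise disjoint
dense subsets. We are concerned with a problem of Comfort and van Mill
(see \cite{CvM} and \cite[Problem 13.48]{K}):
\begin{quote}
Must a nondiscrete irresolvable topological group contain an infinite
Boolean subgroup?
\end{quote}
\noindent Here a group is {\it Boolean} if each of its elements is its
own inverse. Such subgroups cannot be ruled out. Under Martin's Axiom,
Malykhin \cite{M} gave the countably infinite Boolean group a nondiscrete
group topology which is irresolvable, and even {\it submaximal}, meaning
that all dense sets are open. His example raises a companion problem:
can a nondiscrete irresolvable or submaximal group be constructed in ZFC?
(For submaximal groups, see Arhangel'skii and Collins \cite{AC}.)

Comfort and van Mill answered their question positively for abelian
groups. Through the work of Protasov \cite{P} and Zelenyuk \cite{Z1},
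\cite{Z2}, both problems are understood when the group is abelian or
countable. If such a group is nondiscrete and not $\omega$-resolvable,
then it has a countable open Boolean subgroup, and a p-point exists; the
book \cite{Z3} gives an account. Among the results on general groups,
infinite totally bounded groups are $\omega$-resolvable \cite{MP}, and
submaximal groups of non-measurable cardinality are paracompact and
$\sigma$-discrete \cite{A}. To our knowledge, both problems have
remained open for uncountable non-abelian groups.

Our main result, Theorem \ref{main}, gives the conclusion of Protasov
and Zelenyuk for all topological groups, with no restriction on
cardinality. So the first problem has a positive answer and the second a
negative one.

The aim of deriving a p-point follows the work of Eklof, Huisgen-Zimmermann and
Shelah on products of torsion modules \cite{EHS}. They attach an
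ultrafilter to a hypothetical counterexample, split the index set into
countably many pieces outside the ultrafilter, and exploit the fact that
an element of a direct sum involves only finitely many pieces. The
ultrafilter turns out to be a p-point, and there may be no p-points. In
Section 2 we apply a similar splitting to the index set of a chain of
subgroups, with a normal form in place of the direct sum. It shows that
a counterexample of cardinality less than $\beth_\omega$ is a countable
union of uniformly discrete sets. In Section 3 we fold such a group
repeatedly along the reflections $z\mapsto xz^{-1}x$, and find an open
Boolean subgroup. Measurable cardinals obstruct the splitting, so
Section 4 treats large groups by a separate argument. The results are
combined, and the p-point is produced, in Section 5.

All topological groups are Hausdorff. The identity is written $e$, and a
{\it neighborhood} is a neighborhood of $e$ unless another point is
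named. The least cardinality of a neighborhood in $G$ is denoted by
$\Delta(G)$. If $G$ is nondiscrete, a neighborhood of this size
generates an open subgroup $H$ with $|H|=\Delta(H)=\Delta(G)$.

A non-principal ultrafilter $U$ on $\omega$ is a {\it p-point} if, for
each partition of $\omega$ into sets $N_k\notin U$ ($k\in\omega$), some
member of $U$ has finite intersection with every $N_k$. Shelah
constructed a model of ZFC + $\neg$CH which has no p-points
\cite[Chapter VI]{S1}.

\section{Chains of subgroups}

Call a subset $S$ of a topological group {\it uniformly discrete} if
there is a neighborhood $V$ such that $x^{-1}y\notin V$ for all distinct
$x,y\in S$. For a subset of a subgroup, it does not matter whether this
is read in the subgroup or in the whole group. A group is {\it
$\sigma$-uniformly discrete} if it is a countable union of uniformly
discrete sets. In this section we establish this property for groups of
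moderate size which are not $\omega$-resolvable.

We begin with two elementary criteria, used throughout the paper.

\begin{lemma}
\label{crit} Each of the following conditions implies that the
topological group $G$ is $\omega$-resolvable.

{\rm (a)} Some subgroup of $G$ is $\omega$-resolvable.

{\rm (b)} There is a function $\nu:G\to\omega$ such that, for every
nonempty open set $\Omega$, the image $\nu[\Omega]$ contains arbitrarily
long runs of consecutive integers.
\end{lemma}

{\sc proof.} (a) Let $D_n$ ($n\in\omega$) be disjoint dense subsets of a
subgroup $H$, and let $T$ contain exactly one point from each left coset
of $H$. The sets $TD_n$ are disjoint and dense in $G$.

(b) The sets $\{z:\nu(z)\equiv 2^n \pmod{2^{n+1}}\}$ ($n\in\omega$) are
disjoint and dense. $\Box$

\medskip

Let $\theta$ be an infinite cardinal. A {\it filtration} of $G$ is an
ascending chain $(G_\alpha)_{\alpha<\theta}$ of subgroups, repetitions
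allowed, which starts with $G_0=\{e\}$, is continuous at limit ordinals,
and has union $G$. The {\it rank} $\rho(z)$ of an element $z\ne e$ is
the ordinal $\beta$ with $z\in G_{\beta+1}\setminus G_\beta$. We put
$\rho(e)=-1$. Then
\begin{equation}
\label{rank}
\rho(z^{-1})=\rho(z),\qquad\hbox{and}\qquad
\rho(xzy)=\rho(z)\ \hbox{ if }\ \rho(x),\rho(y)<\rho(z).
\end{equation}
For $z\ne e$, let $a(z)$ be a representative of the coset
$zG_{\rho(z)}$, chosen so as to depend only on that coset. We can then
write
\begin{equation}
\label{split}
z=a(z)\,t(z),\qquad\hbox{where }\ \rho(t(z))<\rho(a(z))=\rho(z).
\end{equation}

\begin{lemma}
\label{ultra} Suppose that $G$ is not $\omega$-resolvable and that no
term of the filtration $(G_\alpha)_{\alpha<\theta}$ is open. Then the
sets $\rho[W\setminus G_\gamma]$, where $W$ is a neighborhood and
$\gamma<\theta$, generate a filter $F$ on $\theta$ which is the
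intersection of finitely many non-principal ultrafilters.
\end{lemma}

{\sc proof.} These sets are nonempty, since no $G_\gamma$ is open, and
they form a filter base. The filter $F$ contains all final segments of
$\theta$, so every ultrafilter extending it is non-principal.

Suppose that infinitely many ultrafilters extend $F$. Then the Boolean
algebra ${\mathcal P}(\theta)/F$ is infinite, so there are pairwise
disjoint sets $P_n\subseteq\theta$ ($n\in\omega$), each of which meets
every member of $F$. Given $n$, a point $g$ and a neighborhood $W$, we
can therefore find $y\in W$ with $\rho(y)\in P_n$ and $\rho(y)>\rho(g)$.
By (\ref{rank}), $\rho(gy)\in P_n$. Thus the disjoint sets
$\rho^{-1}[P_n]$ are all dense, contrary to the hypothesis. $\Box$

\begin{theorem}
\label{small} If $|G|<\beth_\omega$ and $G$ is not $\omega$-resolvable,
then $G$ is $\sigma$-uniformly discrete.
\end{theorem}

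{\sc proof.} We use induction on $|G|$, the countable case being
trivial. Let $G$ be uncountable, let $\theta$ be the cofinality of
$|G|$, and choose a filtration $(G_\alpha)_{\alpha<\theta}$ by subgroups
of smaller cardinality. By Lemma \ref{crit}(a) and the induction
hypothesis, each $G_\alpha$ is $\sigma$-uniformly discrete. If
$\theta=\omega$, we are done. If some $G_\alpha$ is open, let $T$ be a
set of representatives for its left cosets. Then $TE$ is uniformly
discrete whenever $E\subseteq G_\alpha$ is, and again we are done.

In the remaining case, $\theta$ is regular and uncountable, and Lemma
\ref{ultra} gives $F=U_1\cap\dots\cap U_m$. No $U_i$ is countably
complete, because there is no measurable cardinal below $\beth_\omega$.
Taking a common refinement of $m$ partitions, we can write $\theta$ as a
disjoint union of sets $N_k$ ($k\in\omega$), none of which lies in any
$U_i$. Put $I_k=N_0\cup\dots\cup N_k$. Then $\theta\setminus I_k\in F$.
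Since $\theta$ has uncountable cofinality, there are neighborhoods $W_k$
and a single $\gamma<\theta$ such that
\begin{equation}
\label{miss}
\rho[W_k\setminus G_\gamma]\cap I_k=\emptyset
\qquad\hbox{for all }k\in\omega.
\end{equation}
Write $G_\gamma=\bigcup_{j\in\omega}E_j$ with each $E_j$ uniformly
discrete.

Iterating (\ref{split}), we express every $z\in G$ in the form
$$
z=a_1\cdots a_n\,t,\qquad
\rho(a_1)>\dots>\rho(a_n)\ge\gamma,\quad t\in G_\gamma,
$$
where $n\ge0$ and the $a_i$ are among the chosen representatives. Let
$S_{k,j}$ consist of those $z$ for which $t\in E_j$ and all the ranks
$\rho(a_i)$ lie in $I_k$. Each $z$ involves only finitely many ranks, so
the sets $S_{k,j}$ cover $G$.

To see that $S_{k,j}$ is uniformly discrete, take two distinct elements
$z=a_1\cdots a_nt$ and $z'=a'_1\cdots a'_{n'}t'$ of it. If the two
sequences of representatives coincide, then $z^{-1}z'=t^{-1}t'$, and
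this lies outside a neighborhood which depends only on $j$. Otherwise,
cancel their longest common initial segment, and let $w$ and $w'$ be
what remains of $z$ and $z'$. The ordinal
$\beta=\max\{\rho(w),\rho(w')\}$ is at least $\gamma$ and belongs to
$I_k$. The elements $w,w'$ of $G_{\beta+1}$ lie in different left cosets
of $G_\beta$: either exactly one of them is in $G_\beta$, or they begin
with different representatives of rank $\beta$. Hence
$z^{-1}z'=w^{-1}w'$ has rank $\beta$, and by (\ref{miss}) it lies
outside $W_k$. $\Box$

\medskip

\noindent {\it Remark.} Dense sets were obtained from chains of
subgroups by Malykhin and Protasov \cite{MP}, and normal forms of the
above kind are a familiar tool in Protasov's work on partitions of
groups. Theorem \ref{small} is a close relative of the main result of
Alas, Protasov, Tka\v{c}enko, Tkachuk, Wilson and Yaschenko \cite{A}.

\section{Reflections}

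This section proves the following theorem. Its countable case is due to
Zelenyuk \cite{Z1}, \cite{Z2}, from whom we also take the idea of using
inversion as a nontrivial local symmetry.

\begin{theorem}
\label{reflect} A $\sigma$-uniformly discrete group with no open Boolean
subgroup is $\omega$-resolvable.
\end{theorem}

Fix such a group $G$ for the rest of the section. Every neighborhood $W$
contains an element $w\ne w^{-1}$. Otherwise the elements of a
neighborhood $V$ with $VV\subseteq W$ would commute, and $V$ would
generate an open Boolean subgroup. For $x\in G$, define the {\it
reflection} $r_x$ by
$$
r_x(z)=xz^{-1}x,\qquad\hbox{so that}\qquad r_x(xw)=xw^{-1}.
$$
Then $r_x$ is a homeomorphism of $G$ which is its own inverse. It fixes
$x$ and moves some point of every neighborhood of $x$.

\begin{lemma}
\label{cover} The space $G$ is a countable union of closed discrete
sets. Every open cover of a subspace $Y$ of $G$ is refined by a
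partition of $Y$ into relatively open sets. In particular, $G$ has a
base of clopen sets.
\end{lemma}

{\sc proof.} Let $G=\bigcup_{n\in\omega}E_n$ with each $E_n$ uniformly
discrete. Choose symmetric open neighborhoods $V_n$ such that
$x^{-1}y\notin V_n^4$ for distinct $x,y\in E_n$. A set $gV_n$ meets at
most one of the sets $xV_n$ with $x\in E_n$. So these sets form a
discrete family, and $E_n$ is closed and discrete.

Given an open cover of $Y$, choose for each $x\in Y$ a member $O_x$
containing $x$. The sets $O_x\cap xV_n$, for $n\in\omega$ and
$x\in E_n\cap Y$, form a $\sigma$-discrete open refinement. We now apply
three standard facts \cite[Sections 5.1 and 7.2]{E}. A regular space in
which all open covers have such refinements is paracompact, hence
normal. A normal space which is a countable union of closed subspaces of
covering dimension $\le0$ has covering dimension $\le0$. Finally, in a
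paracompact space of covering dimension $\le0$, every open cover has a
disjoint open refinement.

For the last assertion, consider the cover $\{O,\,G\setminus\{x\}\}$,
where $O$ is an open set containing $x$. $\Box$

\medskip

Next we fold an open set at all points of a closed discrete subset
simultaneously.

\begin{lemma}
\label{fold} Let $Y\subseteq G$ be open, and let $T\subseteq Y$ be
closed and discrete in $Y$. Then there are a homeomorphism $r$ of $Y$
with $r\circ r=\mathrm{id}$ and a decomposition into disjoint sets
$$
Y=A\cup r[A]\cup B\cup C,
$$
such that $A$ and $C$ are open, $r$ fixes each point of $B\cup C$, and
$T\subseteq B\subseteq\overline{A}$.
\end{lemma}

{\sc proof.} By Lemma \ref{cover}, partition $Y$ into open sets, each
containing at most one point of $T$. For $x\in T$, choose a clopen
subset $K_x$ of $G$ which contains $x$ and lies inside one piece of the
partition. The set $K_x\cap r_x[K_x]$ is clopen, contains $x$, and is
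invariant under $r_x$. Let $r$ agree with $r_x$ on this set, for each
$x\in T$, and let $r$ be the identity on the rest of $Y$. Then $r$ is a
homeomorphism of $Y$ and $r\circ r=\mathrm{id}$.

The set $M$ of points moved by $r$ is open and invariant under $r$. By
Lemma \ref{cover} again, $M$ can be partitioned into open sets $Q$ with
$Q\cap r[Q]=\emptyset$. Order the pieces linearly, and let $A$ be the
set of all $z\in M$ whose piece precedes the piece of $r(z)$. Then $A$
is open, and $M$ is the disjoint union of $A$ and $r[A]$.

Put $B=(Y\cap\overline M)\setminus M$ and $C=Y\setminus\overline M$. The
properties of the reflections give $T\subseteq B$. A point of $B$ lies
in the closure of $A$ or of $r[A]$. Being fixed by $r$, it lies in both.
$\Box$

\medskip

{\sc proof of Theorem \ref{reflect}.} Write $G$ as the union of closed
discrete sets $S^0_0\subseteq S^0_1\subseteq\cdots$, and put $Y_0=G$.
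Suppose that we have defined an open set $Y_n$ as the union of an
ascending sequence $(S^n_m)_{m\in\omega}$ of sets which are closed and
discrete in $Y_n$. Apply Lemma \ref{fold} to $Y=Y_n$ and $T=S^n_n$,
obtaining $r_n$, $A_n$, $B_n$ and $C_n$. Set
$$
Y_{n+1}=A_n\cup C_n,\qquad
S^{n+1}_m=\bigl(S^n_m\cup r_n[S^n_m]\bigr)\cap Y_{n+1}.
$$
These sets have the same properties, so the recursion continues. Let
$\pi_n:Y_n\setminus B_n\to Y_{n+1}$ be the map which agrees with $r_n$
on $r_n[A_n]$ and is the identity on $Y_{n+1}$.

For $z\in Y_n$, define the {\it path of $z$ from stage $n$} by putting
$z_n=z$ and $z_{i+1}=\pi_i(z_i)$, stopping as soon as $z_i\in B_i$.
Every path is finite. Indeed, $z\in S^n_m$ for some $m\ge n$, and then
$z_i\in S^i_m$ as long as $z_i$ is defined. So if the path reaches stage
$m$, it stops there, because $S^m_m\subseteq B_m$.

Let $\nu_n(z)$ be the number of stages $i$ on this path at which
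$z_i\in r_i[A_i]$. Thus
\begin{equation}
\label{count}
\begin{aligned}
\nu_n(z)&=\nu_{n+1}(z) &&\hbox{for } z\in Y_{n+1},\\
\nu_n(r_n(z))&=\nu_{n+1}(z)+1 &&\hbox{for } z\in A_n.
\end{aligned}
\end{equation}
We claim that, for all $k\ge1$, all $n$, and every nonempty open
$\Omega\subseteq Y_n$, the set $\nu_n[\Omega]$ contains $k$ consecutive
integers.

This is clear for $k=1$. Assume it for $k$. We prove it for $k+1$, for
all $n$ and $\Omega$ at once, by induction on the length of the path
from stage $n$ of a point $z\in\Omega$.

Suppose first that $z\in B_n$. Then $z$ is fixed by $r_n$ and lies in
the closure of $A_n$. Hence $\Omega'=\Omega\cap r_n[\Omega]\cap A_n$ is
a nonempty open subset of $Y_{n+1}$, and $\nu_{n+1}[\Omega']$ contains
$k$ consecutive integers $j+1,\dots,j+k$. Both $\Omega'$ and
$r_n[\Omega']$ lie in $\Omega$. By (\ref{count}), $\nu_n[\Omega]$
therefore contains $j+1,\dots,j+k+1$.

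Now suppose that $z\notin B_n$. Shrinking $\Omega$ around $z$, we may
assume that it lies in one of the open sets $Y_{n+1}$ and $r_n[A_n]$.
Then $\pi_n[\Omega]$ is an open subset of $Y_{n+1}$. It contains
$\pi_n(z)$, whose path from stage $n+1$ is shorter than that of $z$. So
$\nu_{n+1}[\pi_n[\Omega]]$ contains $k+1$ consecutive integers. By
(\ref{count}), $\nu_n[\Omega]$ is either this set or its translate by
$1$.

The claim follows, and Lemma \ref{crit}(b) applies to $\nu_0$. $\Box$

\section{Groups with large neighborhoods}

The proof of Theorem \ref{small} breaks down if one of the ultrafilters
in Lemma \ref{ultra} is countably complete. The next theorem disposes of
this possibility, and of all large groups with it.

\begin{theorem}
\label{large} Every topological group $G$ with
$\Delta(G)\ge\beth_\omega$ is $\omega$-resolvable.
\end{theorem}

The bound $\beth_\omega$ comes from Shelah's revised GCH theorem
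\cite{S2}. We use the following part of it: for every cardinal
$\lambda\ge\beth_\omega$ there are an infinite regular
$\kappa<\beth_\omega$ and a family
${\mathcal Q}\subseteq[\lambda]^\kappa$ of size $\lambda$, such that
each member of $[\lambda]^\kappa$ is contained in the union of fewer
than $\kappa$ members of ${\mathcal Q}$.

\begin{lemma}
\label{guess} For every $\lambda\ge\beth_\omega$ there are an infinite
$\kappa<\lambda$ and sets $X_\xi\in[\lambda]^\kappa$
{\rm (}$\xi<\lambda${\rm )} such that every member of $[\lambda]^\kappa$
contains some $X_\xi$.
\end{lemma}

{\sc proof.} Take $\kappa$ and ${\mathcal Q}$ as above. As $\kappa$ is
regular, every member of $[\lambda]^\kappa$ meets some member of
${\mathcal Q}$ in $\kappa$ points. Since $2^\kappa<\lambda$, we can let
the $X_\xi$ list all subsets of size $\kappa$ of members of
${\mathcal Q}$. $\Box$

\medskip

Let $\mu<\lambda$ be infinite cardinals. Call a filtration
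$(G_\alpha)_{\alpha<\lambda}$ {\it $\mu$-small} if
$|G_\alpha|\le|\alpha|+\mu$ for all $\alpha$. The main point is that, in
a group which is not $\omega$-resolvable, the large ranks occurring near
$e$ can always be lowered.

\begin{lemma}
\label{lower} Suppose that $G$ is not $\omega$-resolvable, and let
$(G_\alpha)_{\alpha<\lambda}$ be a $\mu$-small filtration with rank
function $\rho$. Then there are a $\mu$-small filtration
$(G'_\alpha)_{\alpha<\lambda}$ with rank function $\rho'$, a
neighborhood $W$, and an ordinal $\gamma<\lambda$, such that
$G_\alpha\subseteq G'_\alpha$ for all $\alpha$ and
$$
\rho'(y)<\rho(y)\qquad\hbox{whenever }y\in W\hbox{ and }\rho(y)>\gamma.
$$
\end{lemma}

{\sc proof.} We first choose the representatives in (\ref{split}) with
some care. Let $z\ne e$ and $H=G_{\rho(z)}$. Call $z$ {\it good} if the
double coset $HzH$ contains at least as many right cosets $Hx$ as left
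cosets $xH$. Inversion interchanges the two kinds of cosets, so at least
one of $z$ and $z^{-1}$ is good. Inside a double coset, every left coset
meets every right coset. Hence, when $z$ is good, we can choose the
representatives of the left cosets in $HzH$ from pairwise different
right cosets. Having done so, put $R=\{a(z):z\hbox{ is good}\}$. Then
\begin{equation}
\label{unique}
R\cap G_{\rho(a)}\,a=\{a\}\qquad\hbox{for all }a\in R.
\end{equation}

For $g\in G$, define
$$
Z_g=\{\,b\,a^{-1}g:\ a,b\in R,\ \rho(g)<\rho(a)<\rho(b)\,\}.
$$
These sets are pairwise disjoint. For if $z=ba^{-1}g$ is as displayed,
then $a(z)=b$ and $t(z)=a^{-1}g$. The element $t(z)$ has rank
$\beta=\rho(a)$, and $G_\beta\,t(z)^{-1}=G_\beta\,a$. By (\ref{unique}),
$z$ determines $a$, and hence it determines $g=a\,t(z)$. Moreover, all
elements of $Z_g$ have larger rank than $g$. By recursion on rank, we
can therefore define $\nu:G\to\omega$ so that $\nu(z)=\nu(g)+1$ for
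$z\in Z_g$, and $\nu(z)=0$ if $z$ lies in no $Z_g$.

If every $g$ were in the closure of $Z_g$, then $\nu[\Omega]$ would be
closed under successor for every open set $\Omega$, and Lemma
\ref{crit}(b) would make $G$ $\omega$-resolvable. So there are a point
$g$ and a symmetric neighborhood $W$ with $WWg\cap Z_g=\emptyset$. Fix
$\gamma<\lambda$ with $\gamma\ge\mu$ and $\gamma\ge\rho(g)$, and let
$$
E=\{y\in W:\ \rho(y)>\gamma\hbox{ and }y\hbox{ is good}\}.
$$
Then
\begin{equation}
\label{tail}
y,y'\in E\ \hbox{ and }\ t(y)=t(y')\quad\Longrightarrow\quad
\rho(y)=\rho(y').
\end{equation}
Indeed, if we had $\rho(y)<\rho(y')$, then
$y'y^{-1}g=a(y')\,a(y)^{-1}g$ would lie in $WWg\cap Z_g$.

For $\gamma<\beta<\lambda$ we have $|G_{\beta+1}|\le|\beta|$, so we may
fix an injection $i_\beta:G_{\beta+1}\to\beta$. For $y\in E$, put
$$
h(y)=\max\{\rho(t(y)),\ i_{\rho(y)}(y)\},
$$
and note that $0\le h(y)<\rho(y)$. By (\ref{tail}), the map
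$y\mapsto(t(y),\,i_{\rho(y)}(y))$ is injective on $E$. It sends
$\{y\in E:h(y)<\alpha\}$ into $G_\alpha\times\alpha$, so this set has
cardinality at most $|\alpha|+\mu$.

Let $G'_\alpha$ be generated by $G_\alpha\cup\{y\in E:h(y)<\alpha\}$.
These subgroups form a $\mu$-small filtration, and
$\rho'(y)\le h(y)<\rho(y)$ for $y\in E$. If $y\in W$ and
$\rho(y)>\gamma$, then $y$ or $y^{-1}$ belongs to $E$, so
$\rho'(y)<\rho(y)$ by (\ref{rank}). $\Box$

\medskip

{\sc proof of Theorem \ref{large}.} By Lemma \ref{crit}(a), we may pass
to an open subgroup and assume that $|G|=\Delta(G)=\lambda$. Take
$\kappa$ and sets $X_\xi\subseteq G$ ($\xi<\lambda$) as in Lemma
\ref{guess}. Suppose that $G$ is not $\omega$-resolvable.

For $\xi<\lambda$ we define an $(|\xi|+\aleph_0)$-small filtration
$(G^\xi_\alpha)_{\alpha<\lambda}$, with rank function $\rho_\xi$.
Enumerate $G$ in order type $\lambda$, and let $G^0_\alpha$ be generated
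by the first $\alpha$ elements. Pass from $\xi$ to $\xi+1$ by Lemma
\ref{lower}, and write $W_\xi$ and $\gamma_\xi$ for the neighborhood and
the ordinal which it provides. For limit $\xi$, let
$G^\xi_\alpha=\bigcup_{\eta<\xi}G^\eta_\alpha$. For each $z$, the ranks
$\rho_\xi(z)$ are non-increasing in $\xi$. So $z$ belongs to only
finitely many of the sets
$$
O_\xi=\{z\in G:\ \rho_{\xi+1}(z)<\rho_\xi(z)\}.
$$
Consider the family
$$
{\mathcal E}=\{zX_\xi:\ z\in G,\ \xi<\lambda,\ zX_\xi\subseteq O_\xi\}.
$$

We first show that every nonempty open set contains a member of
${\mathcal E}$. It is enough to treat a set $gWW$, where $W$ is a
neighborhood. The union of a chain of sets of size less than $\kappa$
has size at most $\kappa$, whereas $|W|=\lambda$. Hence there is
$\alpha<\lambda$ with $|W\cap G^0_\alpha|\ge\kappa$ and
$g\in G^0_\alpha$. Choose $\xi$ with $X_\xi\subseteq W\cap G^0_\alpha$,
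and let $\delta=\max\{\alpha,\gamma_\xi+1\}$. Since
$|G^{\xi+1}_\delta|<\lambda$, there is $y\in W\cap W_\xi$ outside
$G^{\xi+1}_\delta$. Then $\rho_\xi(y)\ge\rho_{\xi+1}(y)\ge\delta$, so
$y\in O_\xi$. For $x\in X_\xi$, both $g$ and $x$ have rank less than
$\alpha$ in each of our filtrations. By (\ref{rank}), $gyx$ has the same
ranks $\rho_\xi$ and $\rho_{\xi+1}$ as $y$. Thus
$gyX_\xi\subseteq O_\xi\cap gWW$, as required.

Next, each point $w$ lies in at most $\kappa$ members of ${\mathcal E}$.
For $w\in zX_\xi\subseteq O_\xi$ leaves finitely many choices for $\xi$,
and forces $z\in wX_\xi^{-1}$. Join two points of $G$ if they lie in a
common member of ${\mathcal E}$. Every connected component of this graph
has at most $\kappa$ points and contains at most $\kappa$ members of
${\mathcal E}$, each of size $\kappa$. By a recursion of length at most
$\kappa$ within each component, we can choose pairwise distinct points
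$p(E,n)\in E$ for all $E\in{\mathcal E}$ and $n\in\omega$.

The sets $\{p(E,n):E\in{\mathcal E}\}$ ($n\in\omega$) are disjoint, and
each of them meets every nonempty open set. So $G$ is
$\omega$-resolvable after all. $\Box$

\medskip

\noindent {\it Remark.} The choice of the points $p(E,n)$ is Bernstein's
classical argument. For an earlier use of the revised GCH theorem to
split families of sets, see Kojman \cite{Ko}.

\section{Boolean groups and p-points}

We now come to the main theorem.

\begin{theorem}
\label{main} Let $G$ be a nondiscrete topological group which is not
$\omega$-resolvable. Then $G$ has a countably infinite open Boolean
subgroup, and there exists a p-point.
\end{theorem}

The preceding sections reduce this to Boolean groups, where the two
facts we need are known. They go back to Malykhin \cite{M} and Protasov
\cite{P} (see also \cite{Z3}), and we include short proofs. A Boolean
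group is a vector space over the field with two elements. After choosing
a basis, we identify it with the group of finite subsets of that basis,
and write $+$ for symmetric difference.

\begin{lemma}
\label{bool} A Boolean topological group $H$ with $\Delta(H)>\aleph_0$
is $\omega$-resolvable.
\end{lemma}

{\sc proof.} Put $\nu(z)=\lfloor\log_2|z|\rfloor$ for $z\ne\emptyset$,
and $\nu(\emptyset)=0$. Fix $g\in H$, a neighborhood $W$, and an integer
$K\ge1$. Choose a neighborhood $V$ such that all sums of at most $2K$
elements of $V$ lie in $W$. Since $V$ is uncountable, the
$\Delta$-system lemma provides $x_1,\dots,x_{2K}\in V$ and a common
subset $r$, such that the sets $x_i\setminus r$ are pairwise disjoint,
are disjoint from $g$, and have the same size $m\ge1$.

For $1\le k\le K$, the element $g+x_1+\dots+x_{2k}$ of $g+W$ has size
$s_k=|g|+2km$. We have $s_k<s_{k+1}\le2s_k$, so $\nu[g+W]$ contains all
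integers from $\lfloor\log_2s_1\rfloor$ to $\lfloor\log_2s_K\rfloor$.
Also $s_K/s_1\ge2K/(|g|+2)$. As $K$ is arbitrary, Lemma \ref{crit}(b)
applies. $\Box$

\begin{lemma}
\label{ppt} If some countable nondiscrete Boolean topological group $H$
is not $\omega$-resolvable, then there is a p-point.
\end{lemma}

{\sc proof.} Identify $H$ with the group of finite subsets of $\omega$.
Every neighborhood $V$ is infinite, so the sets
$$
Y_V=\{\max v:\ \emptyset\ne v\in V\}
$$
form a filter base of infinite sets. Let $U$ be a non-principal
ultrafilter containing them all. Suppose that $U$ is not a p-point. Then
there is a partition of $\omega$ into sets $N_k\notin U$ such that every
member of $U$ has infinite intersection with some $N_k$.

For nonempty $x\in H$ with $\max x\in N_k$, let
$$
x^-=\{i\in x:\ i<k\hbox{ and }i<\max x\}.
$$
This is a proper subset of $x$, so we can define $\nu(\emptyset)=0$ and
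$\nu(x)=\nu(x^-)+1$.

Let $g\in H$, let $W$ be a neighborhood, and choose a neighborhood $V$
with $V+V\subseteq W$. Take $l\in\omega$ larger than all elements of
$g$. The set $Y_V\setminus\bigcup_{k<l}N_k$ belongs to $U$, so
$Y_V\cap N_k$ is infinite for some $k\ge l$. Hence there are nonempty
$v,v'\in V$ which have different maxima, both in $N_k$, and which have
the same elements below $k$. Their sum $y\in W$ satisfies
$\max y\in N_k$ and $\min y\ge k$. Consequently $(g+y)^-=g$, and
$\nu(g+y)=\nu(g)+1$.

Thus $\nu[\Omega]$ is closed under successor for every open set
$\Omega$. By Lemma \ref{crit}(b), $H$ is $\omega$-resolvable, a
contradiction. $\Box$

\medskip

{\sc proof of Theorem \ref{main}.} By Lemma \ref{crit}(a), no subgroup
of $G$ is $\omega$-resolvable. Theorem \ref{large} gives
$\Delta(G)<\beth_\omega$, so $G$ has an open subgroup of cardinality
less than $\beth_\omega$. This subgroup is $\sigma$-uniformly discrete
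by Theorem \ref{small}, and so it has an open Boolean subgroup by
Theorem \ref{reflect}. By Lemma \ref{bool}, the latter contains a
countable neighborhood, which generates a countable open Boolean
subgroup $H$ of $G$. Since $G$ is nondiscrete, $H$ is nondiscrete and
infinite. Lemma \ref{ppt} now yields a p-point. $\Box$

\medskip

This answers the question of Comfort and van Mill. The companion problem
is settled as well.

\begin{theorem}
\label{meta} The existence of a nondiscrete irresolvable topological
group is independent of ZFC + $\neg$CH. So is the existence of a
nondiscrete submaximal topological group.
\end{theorem}

{\sc proof.} A submaximal group is irresolvable, because any two dense
open sets meet. Under MA + $\neg$CH, Malykhin's group \cite{M} is
nondiscrete and submaximal. In Shelah's model without p-points, every
nondiscrete topological group is $\omega$-resolvable, by Theorem
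\ref{main}. $\Box$

\medskip

Finally, the restriction to non-measurable cardinalities can be dropped
from the theorem of \cite{A} quoted in the introduction.

\begin{corollary}
A topological group which is not $\omega$-resolvable is a topological
sum of countable spaces. In particular, every submaximal group is
hereditarily paracompact, zero-dimensional, and a countable union of
closed discrete sets; and every nontrivial connected group is
$\omega$-resolvable.
\end{corollary}

{\sc proof.} Such a group has a countable open subgroup, by Theorem
\ref{main} or because it is discrete. It is the topological sum of the
cosets of this subgroup. The rest follows because countable regular
spaces are hereditarily paracompact and zero-dimensional. $\Box$

\begin{thebibliography}{99}

\bibitem{A} O. T. Alas, I. V. Protasov, M. G. Tka\v{c}enko, V. V.
Tkachuk, R. G. Wilson and I. V. Yaschenko, {\it Almost all submaximal
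groups are paracompact and $\sigma$-discrete}, Fund. Math. {\bf 156}
(1998), 241--260.

\bibitem{AC} A. V. Arhangel'skii and P. J. Collins, {\it On submaximal
spaces}, Topology Appl. {\bf 64} (1995), 219--241.

\bibitem{CvM} W. W. Comfort and J. van Mill, {\it Groups with only
resolvable group topologies}, Proc. Amer. Math. Soc. {\bf 120} (1994),
687--696.

\bibitem{EHS} P. C. Eklof, B. Huisgen-Zimmermann and S. Shelah, {\it
Torsion modules, lattices and p-points}, Bull. London Math. Soc.
{\bf 29} (1997), 547--555.

\bibitem{E} R. Engelking, {\it General Topology}, revised edition,
Heldermann, Berlin, 1989.

\bibitem{H} E. Hewitt, {\it A problem of set-theoretic topology}, Duke
Math. J. {\bf 10} (1943), 309--333.

\bibitem{K} E. I. Khukhro and V. D. Mazurov (eds.), {\it Unsolved
Problems in Group Theory: The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Ko} M. Kojman, {\it Splitting families of sets in ZFC}, Adv.
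Math. {\bf 269} (2015), 707--725.

\bibitem{M} V. I. Malykhin, {\it Extremally disconnected and similar
groups}, Soviet Math. Dokl. {\bf 16} (1975), 21--25.

\bibitem{MP} V. I. Malykhin and I. V. Protasov, {\it Maximal
resolvability of bounded groups}, Topology Appl. {\bf 73} (1996),
227--232.

\bibitem{P} I. V. Protasov, {\it Irresolvable topologies on groups},
Ukrainian Math. J. {\bf 50} (1998), 1879--1887.

\bibitem{S1} S. Shelah, {\it Proper and Improper Forcing}, second
edition, Springer, Berlin, 1998.

\bibitem{S2} S. Shelah, {\it The generalized continuum hypothesis
revisited}, Israel J. Math. {\bf 116} (2000), 285--321.

\bibitem{Z1} Y. Zelenyuk, {\it On partitions of groups into dense
subsets}, Topology Appl. {\bf 126} (2002), 327--339.

\bibitem{Z2} Y. Zelenyuk, {\it Regular homeomorphisms of finite order on
countable spaces}, Canad. J. Math. {\bf 61} (2009), 708--720.

\bibitem{Z3} Y. Zelenyuk, {\it Ultrafilters and Topologies on Groups},
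de Gruyter, Berlin, 2011.

\end{thebibliography}

\end{document}
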